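\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\matdev}{\partial^{\bullet}}
\newcommand{\gradg}{\nabla_{\Gamma}}
\newcommand{\lapg}{\Delta_{\Gamma}}
\newcommand{\intg}{\int_{\Gamma(t)}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\R}{\mathbb{R}}

\title[The degenerate Cahn-Hilliard equation without the free energy]{The degenerate evolving surface Cahn-Hilliard equation without the free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elliott and Sales that the Cahn-Hilliard equation with a degenerate mobility has a global weak solution on an expanding surface.
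The proof does not regularise the potential, and uses neither the chemical potential nor the Ginzburg-Landau functional.
We also give short proofs of their two uniqueness theorems.
For a positive Lipschitz mobility and a polynomial potential, the argument shows that weak solutions are unique.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma(t)\subset\R^3$, $t\in[0,T]$, be a closed surface carried by a given velocity field $V$.
We study the Cahn-Hilliard equation
\begin{align}
\matdev u+(\gradg\cdot V)u=\gradg\cdot\big(M(u)\gradg(-\lapg u+F'(u))\big), \label{ch}
\end{align}
where the mobility $M$ vanishes at $\pm1$ and the potential $F$ may be singular there.
The model case is $M(r)=1-r^2$ with a logarithmic potential.
The usual interface parameter $\varepsilon>0$ is recovered on replacing $M$ by $\varepsilon M$ and $F$ by $\varepsilon^{-2}F$, which preserves all our hypotheses.
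For the derivation of the equation see \cite{CE}, and for an application to dealloying see \cite{EE}.\\

Elliott and Sales \cite[Theorem 4.2]{ES} proved that \eqref{ch} has a global weak solution if $\gradg\cdot V\ge0$.
Following Elliott and Garcke \cite{EG}, they regularise both $M$ and $F$, estimate the Ginzburg-Landau functional, and then estimate the entropy of Bernis and Friedman \cite{BF}.
On a moving surface the first estimate contains the term $\intg(\gradg\cdot V)uw$, where $w=-\lapg u+F'(u)$ is the chemical potential.
This term is responsible for projection estimates and a Bihari-LaSalle argument in the Galerkin scheme, and for a sign condition on the potential in the degenerate limit.
On stationary domains there are other constructions, by minimising movements for concave mobilities \cite{LMS}, or from a solution theory for singular potentials and positive mobilities \cite{CGGGR,CGR}.
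These too are based on the free energy.\\

Our main purpose is to give a simpler proof of this existence theorem (Theorem \ref{degenerate}).
We let $F$ enter only through the bounded function $G=MF''$, and solve
\[ \matdev u+(\gradg\cdot V)u=\gradg\cdot\big(-(M(u)+\delta)\gradg\lapg u+G(u)\gradg u\big), \]
with $G$ independent of $\delta$.
Testing with $-\lapg u$ produces the error $\intg\frac{G(u)^2}{M(u)+\delta}|\gradg u|^2$.
The entropy estimate, which closes by itself, bounds the time integral of $\intg\frac{|G(u)|}{M(u)+\delta}|\gradg u|^2$.
Since $G$ is bounded this controls the error, and no other estimate is needed.
One elementary compactness lemma then handles both the Galerkin limit and the limit $\delta\to0$.
The existence theorem for polynomial potentials which precedes the degenerate case in \cite{ES} is bypassed, and we do not reprove it.

We also simplify the proofs of the uniqueness theorems \cite[Theorems 3.11 and 4.11]{ES}, by estimating the difference of two solutions in $L^2$ instead of in a dual norm depending on the solution (Theorems \ref{unique} and \ref{separated}).
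An appendix treats potentials whose derivative is not locally Lipschitz.
The existence proof consists of Sections \ref{prelim}, \ref{posexist} and \ref{degexist}, and is independent of the rest.

\section{Preliminaries}\label{prelim}
As in \cite{ES}, $\Gamma(t)$ is a closed $C^3$ evolving surface, the image of $\Gamma_0$ under the flow of $V$.
We take it to be connected, since components can be treated separately.
Functions on $\Gamma(t)$ are identified with their pullbacks to $\Gamma_0$.
Thus we work on a fixed surface with a metric $g(t)$ which is $C^1$ in space and time, $\gradg$ and $\lapg$ are the gradient and Laplacian of $g(t)$, and $\matdev=\partial_t$.
Put $\sigma:=\gradg\cdot V$.
The area density $J$ of $\Gamma(t)$ relative to $\Gamma_0$ satisfies $\partial_tJ=\sigma J$, see \cite{DE}.

\subsection{Sobolev spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Gamma(t))$, and $\|\cdot\|_p$ for the norm of $L^p(\Gamma(t))$.
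The spaces $L^p$, $H^{1,p}$, $H^{2,p}$ do not depend on $t$, and their norms at different times are uniformly equivalent.
We set $H^k=H^{k,2}$, $H^{-1}=(H^1)^*$, $L^p_X=L^p(0,T;X)$, and define $H^1_X$ and $C^0_X$ likewise.
There is a constant $C_V$ such that
\begin{align}
\frac{d}{dt}\|\gradg\phi\|^2\le C_V\|\gradg\phi\|^2\quad\text{for time-independent }\phi\in H^1. \label{metric}
\end{align}

We use the following textbook facts \cite{Aubin,GT,Ziemer}, with constants independent of $t$.
The Poincar\'e inequality holds, and $H^1$ embeds compactly in $L^p$ for $p<\infty$.
If $f\in H^1$ has mean zero and $\lapg f\in L^p$ with $1<p\le2$, then $\|f\|_{H^{2,p}}\le C\|\lapg f\|_p$.
If $f\in H^1$ and $\beta:\R\to\R$ is Lipschitz, then $\gradg\beta(f)=\beta'(f)\gradg f$ almost everywhere, for any Borel representative of $\beta'$.
For uniqueness we also need the inequalities of Ladyzhenskaya and Agmon,
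\begin{align}
\|f\|_4^2\le C\|f\|\|f\|_{H^1},\quad \|\gradg f\|_4^2\le C\|\gradg f\|\|\lapg f\|,\quad \|f\|_\infty^2\le C\|f\|\|f\|_{H^2}. \label{interp}
\end{align}

\subsection{Transport and compactness}
\begin{definition}
A function $u\in L^2_{H^1}$ \emph{has flux} $\q$, a tangential field in $L^2_{L^2}$, if
\begin{align}
\frac{d}{dt}(u,\phi)=(\q,\gradg\phi) \label{flux}
\end{align}
in the sense of distributions on $(0,T)$, for every time-independent $\phi\in H^1$.
\end{definition}
In that case $Ju\in H^1_{H^{-1}}$.
As $J$ is positive and $C^1$, it follows that $u\in H^1_{H^{-1}}\cap L^2_{H^1}\subset C^0_{L^2}$.
With $\langle\matdev u,\phi\rangle:=\langle\partial_tu,J\phi\rangle_{\Gamma_0}$, equation \eqref{flux} is equivalent to
\begin{align}
\langle\matdev u,\phi\rangle+(\sigma u,\phi)=(\q,\gradg\phi)\quad\text{for all }\phi\in H^1\text{ and almost all }t. \label{flux2}
\end{align}

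\begin{lemma}\label{chain}
Let $u$ have flux $\q$, and let $\Theta\in C^2(\R)$ with $\Theta''$ bounded.
Then $\intg\Theta(u)$ is absolutely continuous in $t$, and
\[ \frac{d}{dt}\intg\Theta(u)+\intg\sigma\big(u\Theta'(u)-\Theta(u)\big)=(\q,\Theta''(u)\gradg u). \]
\end{lemma}
\begin{proof}
For $u$ smooth in time, $\frac{d}{dt}\intg\Theta(u)=\langle\matdev u,\Theta'(u)\rangle+\intg\sigma\Theta(u)$.
The integrated form of this identity extends to $L^2_{H^1}\cap H^1_{H^{-1}}$ by density, because convergence of $u_k$ to $u$ in that space implies $\Theta'(u_k)\rightharpoonup\Theta'(u)$ in $L^2_{H^1}$.
Now take $\phi=\Theta'(u)$ in \eqref{flux2}.
\end{proof}

\begin{lemma}\label{compact}
Let $X_1\subseteq X_2\subseteq\cdots$ be subspaces of $H^1$ with dense union.
Let $u_n\in C^0_{L^2}$ be bounded in $L^\infty_{H^1}$ with $u_n(0)=u_0$, and let $v_n$, $\q_n$ be bounded in $L^2_{L^2}$.
Suppose that $u_n(t)\in X_n$ for almost all $t$, and that
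\begin{align}
\frac{d}{dt}(u_n,\phi)=(\q_n,\gradg\phi),\qquad(v_n,\phi)=(\gradg u_n,\gradg\phi)\qquad\text{for all }\phi\in X_n, \label{scheme}
\end{align}
in the sense of distributions on $(0,T)$.
Then, along a subsequence, $v_n\rightharpoonup v$ and $\q_n\rightharpoonup\q$ in $L^2_{L^2}$, $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t$, and
\begin{align}
\beta(u_n)\to\beta(u)\quad\text{strongly in }L^2_{H^1}\text{ for every Lipschitz }\beta:\R\to\R. \label{strong}
\end{align}
The limit $u\in L^\infty_{H^1}\cap L^2_{H^2}$ has flux $\q$, and satisfies $-\lapg u=v$ and $u(0)=u_0$.
\end{lemma}
\begin{proof}
Choose a subsequence along which $v_n$ and $\q_n$ converge weakly.
For every $t$ and every $\phi\in\bigcup_kX_k$,
\[ (u_n(t),\phi)\to\int_{\Gamma_0}u_0\phi+\int_0^t(\q,\gradg\phi). \]
Hence the bounded sequence $u_n(t)$ has exactly one weak cluster point $u(t)$ in $H^1$, and converges to it strongly in $L^2$.
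By dominated convergence $u_n\to u$ in $L^2_{L^2}$.
So for Lipschitz $\beta$ we have $\beta(u_n)\to\beta(u)$ strongly in $L^2_{L^2}$ and weakly in $L^2_{H^1}$.
Passing to the limit in \eqref{scheme} gives the last sentence of the lemma.

It remains to prove convergence of the norms in \eqref{strong}.
Let $B$ be a primitive of $(\beta')^2$, which is again Lipschitz.
Then
\begin{gather*}
\int_0^T\|\gradg u_n\|^2=\int_0^T(v_n,u_n)\to\int_0^T(v,u)=\int_0^T\|\gradg u\|^2,\\
\int_0^T\|\gradg\beta(u_n)\|^2=\int_0^T(\gradg B(u_n),\gradg u_n)\to\int_0^T(\gradg B(u),\gradg u)=\int_0^T\|\gradg\beta(u)\|^2,
\end{gather*}
where the second line uses the strong convergence of $\gradg u_n$ given by the first.
\end{proof}
The last step is the easy Hilbert space case of a theorem of Marcus and Mizel \cite{MM}.

\section{Positive mobility functions}
Throughout this section $M\in C^0(\R)$ satisfies $0<M_1\le M\le M_2$.
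We first solve the equation with an arbitrary bounded coefficient in place of $MF''$.

\begin{theorem}\label{positive}
Let $G:\R\to\R$ be bounded and Borel, and let $u_0\in H^1$.
Then there is $u\in L^\infty_{H^1}$, with $u(0)=u_0$ and $v:=-\lapg u\in L^2_{H^1}$, which has flux
\[ \q=-M(u)\gradg v-G(u)\gradg u \]
and satisfies, for all $\tau\in[0,T]$,
\begin{multline}
\|\gradg u(\tau)\|^2+\int_0^\tau\!\!\intg M(u)|\gradg v|^2\\
\le\|\gradg u_0\|^2+\int_0^\tau\left(\intg\frac{G(u)^2}{M(u)}|\gradg u|^2+C_V\|\gradg u\|^2-2(\sigma u,v)\right). \label{dirichlet}
\end{multline}
\end{theorem}

\subsection{Existence}\label{posexist}
Let $P$ and $R$ be primitives of $G$ and $G/\sqrt M$ respectively.
Both are Lipschitz.

\subsubsection{Galerkin approximation}
Take nested finite dimensional spaces $X_n\subset H^1$ with dense union and with $1,u_0\in X_1$.
We seek $u_n(t),v_n(t)\in X_n$ satisfying \eqref{scheme} with
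\[ \q_n=-M(u_n)\gradg v_n-\gradg P(u_n),\qquad u_n(0)=u_0. \]
The second equation in \eqref{scheme} determines $v_n$ linearly from $u_n$, so the first is an ordinary differential equation for $u_n$.
Its right-hand side is continuous, since $M$ is bounded and continuous and $f\mapsto P(f)$ is continuous from $X_n$ to $H^1$ with the weak topology.
Peano's theorem gives a local $C^1$ solution.

Testing the second equation with $\matdev u_n$ and the first with $v_n$, we find
\[ (\gradg u_n,\gradg\matdev u_n)=(\matdev u_n,v_n)=(\q_n,\gradg v_n)-(\sigma u_n,v_n). \]
By \eqref{metric} and Young's inequality,
\begin{align}
\frac{d}{dt}\|\gradg u_n\|^2+\intg M(u_n)|\gradg v_n|^2\le\|\gradg R(u_n)\|^2+C_V\|\gradg u_n\|^2-2(\sigma u_n,v_n). \label{galerkin}
\end{align}
The choice $\phi=1$ shows that $\intg u_n$ is constant and that $\intg v_n=0$.
By the Poincar\'e inequality, the right-hand side of \eqref{galerkin} is therefore at most
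\[ \frac{M_1}{2}\|\gradg v_n\|^2+C\big(1+\|\gradg u_n\|^2\big). \]
Gr\"onwall's inequality shows that the solution extends to $[0,T]$, with $u_n$ bounded in $L^\infty_{H^1}$ and $v_n$ bounded in $L^2_{H^1}$.
Hence $\q_n$ is bounded in $L^2_{L^2}$.

\subsubsection{Passage to the limit}
Apply Lemma \ref{compact}.
We may assume in addition that $v_n\rightharpoonup v$ in $L^2_{H^1}$ and $u_n\to u$ almost everywhere.
Then $M(u_n)^s\gradg v_n\rightharpoonup M(u)^s\gradg v$ in $L^2_{L^2}$ for $s=1$ and $s=\frac12$.
Together with \eqref{strong} for $\beta=P$, the case $s=1$ identifies $\q$.
Now integrate \eqref{galerkin} over $(0,\tau)$.
The left-hand side is weakly lower semicontinuous, and the right-hand side converges by \eqref{strong}.
This gives \eqref{dirichlet} and proves Theorem \ref{positive}.\qed

\subsection{Weak-strong uniqueness}
Assume now that $M$ is also Lipschitz, and that $F\in C^1(\R)$ satisfies $|F'(r)|\le C(1+|r|^p)$ for some $p\in[1,\infty)$.

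\begin{definition}
A \emph{weak solution pair} is a pair $(u,w)\in L^\infty_{H^1}\times L^2_{H^1}$ such that $u$ has flux $-M(u)\gradg w$ and $w=-\lapg u+F'(u)$ weakly.
It is \emph{strong} if $u\in H^1_{L^2}$.
\end{definition}

For a weak solution pair $F'(u)\in L^\infty_{L^2}$, so $u\in L^2_{H^2}$.
Moreover, the identity $\|\lapg u\|^2=(\gradg w,\gradg u)+(F'(u),\lapg u)$ gives $\|\lapg u\|^2\le C(1+\|\gradg w\|)$.
With \eqref{interp} we obtain
\begin{align}
u\in L^4_{H^2},\qquad\gradg u\in L^8_{L^4}. \label{L4}
\end{align}
This gain of integrability goes back to \cite{GGW}, and is also central to \cite{CGGG}.

\begin{theorem}\label{unique}
Two weak solution pairs $(u_1,w_1)$, $(u_2,w_2)$ with $u_1(0)=u_2(0)$ coincide in each of the following cases.
\begin{enumerate}
\item[(a)] $|F'(r)-F'(s)|\le C(1+|r|+|s|)^p|r-s|$ for all $r,s\in\R$.
\item[(b)] $(u_1,w_1)$ is strong and $F'$ is locally Lipschitz.
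\item[(c)] $(u_1,w_1)$ is strong and $F'(r)+\lambda r$ is non-decreasing for some $\lambda\ge0$.
\end{enumerate}
\end{theorem}
The regular potentials of \cite{ES} are modelled on those of \cite{CE}, which are $C^2$, and for these \cite[Theorem 3.11]{ES} is contained in (b).
Case (c) contains it even if the convex part of the potential is only $C^1$.

\begin{proof}
Put $z=u_1-u_2$, $a=M(u_1)$ and $h=F'(u_1)-F'(u_2)$.
Then $w_1-w_2=h-\lapg z$, and $z$ has mean zero and flux
\begin{align}
\q=-a\gradg(w_1-w_2)-(M(u_1)-M(u_2))\gradg w_2. \label{diffflux}
\end{align}
We treat (a) and (b) here, and (c) in Appendix \ref{rough}.
We claim first that
\begin{align}
\|h\|\le C\|z\|_4\quad\text{for almost all }t. \label{hbound}
\end{align}
In case (a) this is H\"older's inequality, since $u_i\in L^\infty_{L^{4p}}$.
In case (b) the inequality in (a) holds for $r$ in any bounded set and all $s$: use local Lipschitz continuity if $|r-s|\le1$ and the growth of $F'$ otherwise.
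So it suffices to see that $u_1$ is bounded.
Reflect $u_1$ evenly at $t=T$, and let $U_j(t)$ be its average over $(t,t+2^{-j}T)$.
As $u_1\in H^1_{L^2}\cap L^4_{H^2}$, we have $\|U_j-u_1\|\le C2^{-j/2}$ and $\|U_j\|_{H^2}\le C2^{j/4}$, uniformly on $[0,T]$.
By \eqref{interp}, $U_0$ is bounded and $\|U_{j+1}-U_j\|_\infty\le C2^{-j/8}$.
Summing over $j$ bounds $u_1$ and proves \eqref{hbound}.

Next, \eqref{interp} and $\|\gradg z\|^2\le\|z\|\|\lapg z\|$ imply
\begin{align}
\|z\|_4\le C\|z\|^{\frac34}\|\lapg z\|^{\frac14},\qquad\|\gradg z\|_4\le C\|z\|^{\frac14}\|\lapg z\|^{\frac34}. \label{zinterp}
\end{align}
Integrating by parts, and then using \eqref{hbound}, \eqref{zinterp} and Young's inequality, we get
\begin{align*}
(\q,\gradg z)&=(h-\lapg z,\,a\lapg z+\gradg a\cdot\gradg z)-\big((M(u_1)-M(u_2))\gradg w_2,\gradg z\big)\\
&\le-\frac{M_1}{2}\|\lapg z\|^2+C\big(\|z\|_4^2+\|\gradg u_1\|_4^2\|\gradg z\|_4^2+\|\gradg w_2\|\|z\|_4\|\gradg z\|_4\big)\\
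&\le C\big(1+\|\gradg u_1\|_4^8+\|\gradg w_2\|^2\big)\|z\|^2.
\end{align*}
The last bracket is integrable in time by \eqref{L4}.
Lemma \ref{chain} with $\Theta(r)=r^2$ gives $\frac{d}{dt}\|z\|^2=2(\q,\gradg z)-(\sigma z,z)$, so $z=0$ by Gr\"onwall's inequality.
\end{proof}

\subsubsection{Comparison to other uniqueness results}
The proofs in \cite{BB,CGGG,ES} all measure $z$ in the dual norm of Barrett and Blowey \cite{BB}, defined by inverting $-\gradg\cdot(M(u_1)\gradg\,\cdot\,)$.
They need regularity theory for this inverse and a formula for its time derivative.
In \cite{ES} the Brezis-Gallou\"et inequality and a logarithmic Gr\"onwall lemma are used as well.
None of these appears above.
Testing with $z$ is of course a standard device, and the point is that \eqref{L4} is exactly what makes it close.

Case (a) includes the quartic double well.
For such potentials it answers the question in \cite[\S3.2.1]{ES} of whether weak solutions are unique, and it needs only a Lipschitz mobility.
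The planar result of \cite{CGGG} requires $M\in C^2$, but it covers the logarithmic potential, which Theorem \ref{unique} does not.

\section{Degenerate mobility functions}
\subsubsection*{Assumptions}
We now allow the mobility to vanish.

\begin{assumption}\label{velocity}
The velocity satisfies $\sigma=\gradg\cdot V\ge0$.
\end{assumption}

\begin{assumption}\label{structure}
The mobility $M$ is Lipschitz on $[-1,1]$, positive on $(-1,1)$, and $M(\pm1)=0$.
On $(-1,1)$ the function $F'$ is locally Lipschitz, $F''\ge-\lambda$ for some $\lambda\ge0$, and $G:=MF''$ is bounded.
\end{assumption}

These conditions hold in the setting of \cite[\S4]{ES}.
There $F=F_1+F_2$ with $F_1$ convex and $MF_1''\in C^0([-1,1])$, and the derivatives $M'$ and $F_2''$, which occur in the weak formulation, are taken to be bounded in the course of the proof.
We do not need the sign and growth conditions on $F_1'$ imposed there.

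Extend $M$ and $G$ by zero outside $(-1,1)$, so that $G\ge-\lambda M$ on $\R$.
For $\delta\in(0,1]$ set
\[ M^\delta:=M+\delta,\qquad\Psi^\delta(r):=\int_0^r\!\!\int_0^s\frac{d\xi\,ds}{M^\delta(\xi)}. \]
As $\delta\downarrow0$, $\Psi^\delta$ increases to a function $\Psi:\R\to[0,\infty]$, the \emph{entropy}.
It satisfies $\Psi''=1/M$ on $(-1,1)$, $\Psi(0)=\Psi'(0)=0$, and $\Psi=\infty$ outside $[-1,1]$.

\subsubsection*{Weak formulation}
A \emph{weak solution} of \eqref{ch} is a function $u\in H^1_{H^{-1}}\cap L^\infty_{H^1}\cap L^2_{H^2}$ with $|u|\le1$ almost everywhere such that
\begin{align}
\langle\matdev u,\phi\rangle+(\sigma u,\phi)+\big(\lapg u,\gradg\cdot(M(u)\gradg\phi)\big)+(G(u)\gradg u,\gradg\phi)=0 \label{weak}
\end{align}
for all $\phi\in H^2$ and almost all $t$.\footnote{The weak formulation displayed in \cite{ES} has minus signs before the last two terms. The signs here are those given by \eqref{ch}, and by the limit passage in \cite{ES}. The values $G(\pm1)$ are immaterial, as $\gradg u=0$ almost everywhere on $\{|u|=1\}$.}
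The following theorem contains \cite[Theorem 4.2]{ES}.

\begin{theorem}\label{degenerate}
Under Assumptions \ref{velocity} and \ref{structure}, for every $u_0\in H^1$ with $\int_{\Gamma_0}\Psi(u_0)<\infty$ there is a weak solution with $u(0)=u_0$.
It satisfies $\sup_{t\in[0,T]}\intg\Psi(u)<\infty$.
In particular, if $\Psi(\pm1)=\infty$ then $|u(t)|<1$ almost everywhere, for every $t$.
\end{theorem}

\subsection{Existence}\label{degexist}
\subsubsection{Regularisation}
Let $u^\delta$, $v^\delta$, $\q^\delta$ be given by Theorem \ref{positive} with mobility $M^\delta$, coefficient $G$ and initial value $u_0$.

\begin{lemma}\label{bounds}
There is a constant $C$ independent of $\delta$ such that
\[ \sup_{t\in[0,T]}\left(\intg\Psi^\delta(u^\delta)+\|u^\delta\|_{H^1}^2\right)+\int_0^T\big(\|v^\delta\|^2+\|\q^\delta\|^2\big)\le C. \]
\end{lemma}
\begin{proof}
We drop the superscript on $u$, $v$, $\q$, and write
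\[ D:=\intg\frac{|G(u)|}{M^\delta(u)}|\gradg u|^2. \]
Apply Lemma \ref{chain} with $\Theta=\Psi^\delta$.
Convexity and $\Psi^\delta(0)=0$ give $r(\Psi^\delta)'(r)\ge\Psi^\delta(r)$, so the term containing $\sigma$ is non-negative.
As $(\gradg v,\gradg u)=\|v\|^2$, we find
\[ \frac{d}{dt}\intg\Psi^\delta(u)+\|v\|^2+\intg\frac{G(u)}{M^\delta(u)}|\gradg u|^2\le0. \]
Since $|G|\le G+2\lambda M^\delta$ and $\|\gradg u\|^2=(u,v)$, it follows that
\[ \frac{d}{dt}\intg\Psi^\delta(u)+\|v\|^2+D\le2\lambda(u,v)\le\frac12\|v\|^2+2\lambda^2\|u\|^2. \]
Now $r^2\le2(1+\max M)\Psi^\delta(r)$ and $\Psi^\delta(u_0)\le\Psi(u_0)$, so Gr\"onwall's inequality yields
\begin{align}
\sup_{t\in[0,T]}\left(\intg\Psi^\delta(u)+\|u\|^2\right)+\int_0^T\big(\|v\|^2+D\big)\le C. \label{entropy}
\end{align}
By \eqref{dirichlet}, for every $\tau\in[0,T]$,
\[ \|\gradg u(\tau)\|^2+\int_0^\tau\!\!\intg M^\delta(u)|\gradg v|^2\le\|\gradg u_0\|^2+\int_0^T\big(D\sup|G|+C\|u\|\|v\|\big), \]
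and the right-hand side is bounded by \eqref{entropy}.
The bound on $\q$ follows because $M^\delta$ and $G$ are bounded uniformly in $\delta$.
\end{proof}

\subsubsection{Passage to the limit}
By Lemma \ref{bounds} we may apply Lemma \ref{compact}, with $X_n=H^1$, along a sequence $\delta\to0$.
We obtain $u\in L^\infty_{H^1}\cap L^2_{H^2}$ with $u(0)=u_0$ and with a flux $\q\in L^2_{L^2}$.
In particular $u\in H^1_{H^{-1}}$.

For $\delta\le\eta\le1$ we have $\intg\Psi^\eta(u^\delta)\le\intg\Psi^\delta(u^\delta)\le C$.
Let $\delta\to0$, using $u^\delta(t)\to u(t)$ in $L^2$, and then let $\eta\to0$, using monotone convergence.
This gives $\intg\Psi(u)\le C$ for every $t$, and hence $|u|\le1$.

Finally, let $\phi\in C^2(\Gamma_0)$ and let $P$ be a primitive of $G$.
Integration by parts gives
\[ (\q^\delta,\gradg\phi)=\big(v^\delta,(M(u^\delta)+\delta)\lapg\phi+\gradg M(u^\delta)\cdot\gradg\phi\big)-(\gradg P(u^\delta),\gradg\phi). \]
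Here $\q^\delta\rightharpoonup\q$ and $v^\delta\rightharpoonup-\lapg u$ in $L^2_{L^2}$, while $M(u^\delta)$ and $P(u^\delta)$ converge strongly in $L^2_{H^1}$ by \eqref{strong}.
So each term converges weakly in $L^1(0,T)$, and for almost all $t$
\[ (\q,\gradg\phi)=-\big(\lapg u,\gradg\cdot(M(u)\gradg\phi)\big)-(G(u)\gradg u,\gradg\phi). \]
Whenever $u(t)\in H^2\subset H^{1,4}$, both sides are continuous in $\phi\in H^2$.
Using a countable dense set of $\phi$, we see that for almost all $t$ the identity holds for all $\phi\in H^2$.
With \eqref{flux2} this is \eqref{weak}, and Theorem \ref{degenerate} is proved.\qed

\begin{remark}
The regularisation $M+\delta$ and the combination of the Dirichlet integral with the entropy come from the theory of thin films \cite{BF}.
For bounded $F''$, a bound on $\sqrt{M^\delta}\,\nabla\Delta u^\delta$ is obtained in \cite[Theorem 3]{EG}.
Writing the equation in terms of $MF''$ is also standard \cite{EG,LMS}.
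What we have added is to keep $MF''$ fixed in the approximation, and to use $D$ to close the Dirichlet estimate for singular $F$.
A shortcut in the opposite direction is taken in \cite{CGGGR}: on a stationary domain, and with $MF_1''$ constant, the free energy is kept and the entropy is dispensed with.
\end{remark}

\subsection{Strong uniqueness away from the pure phases}
The next result contains \cite[Theorem 4.11]{ES}, where it is assumed in addition that both solutions lie in $H^1_{L^2}$ and that $G$ is locally Lipschitz.

\begin{theorem}\label{separated}
Under Assumption \ref{structure}, let $u_1,u_2$ be weak solutions with the same initial value and with $\gradg\lapg u_i\in L^2_{L^2}$.
Suppose that for some $\gamma\in(0,1)$ and $t^*\in(0,T]$ we have $|u_1|,|u_2|\le1-\gamma$ almost everywhere for $t\le t^*$.
Then $u_1=u_2$ on $[0,t^*]$.
\end{theorem}
\begin{proof}
Redefine $M$ and $F'$ outside $[-1+\gamma,1-\gamma]$, extending them continuously by constants.
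Both become bounded and Lipschitz, $M$ acquires a positive lower bound, and \eqref{weak} is unchanged for $t\le t^*$.
On this interval $w_i:=-\lapg u_i+F'(u_i)$ belongs to $L^2_{H^1}$, and integrating by parts in \eqref{weak} shows that $u_i$ has flux $-M(u_i)\gradg w_i$.
Now apply Theorem \ref{unique}(a).
\end{proof}

\appendix
\section{Case (c) of Theorem \ref{unique}}\label{rough}
To exploit monotonicity we use the norm of Barrett and Blowey \cite{BB}, with elliptic estimates as in \cite{BB,CGGG}.
Its time derivative is computed from an algebraic identity, so that the weight need not be smoothed.

\begin{proof}
Keep the notation $z$, $a$, $\q$ of \eqref{diffflux}.
For $\psi,\chi\in H^1$ define, at time $t$,
\[ A_t(\psi,\chi):=(a\gradg\psi,\gradg\chi),\qquad Z_t(\psi):=(z,\psi). \]
Let $\phi(t)\in H^1$ be the solution of $A_t(\phi(t),\cdot)=Z_t$ with mean zero, and set
\[ N:=A_t(\phi,\phi),\qquad X:=\|\gradg\phi\|,\qquad k:=\|\gradg u_1\|_4^4,\qquad Y:=\|\gradg z\|+kX. \]
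Then $N\ge M_1X^2$, and $X\le C\|z\|\le CY$ by the Poincar\'e inequality.
Thus $X$ is bounded, and $k,Y\in L^2(0,T)$ by \eqref{L4}.

For almost all $t$ we have $a\in H^{1,4}$, and testing with $\psi/a$ for $\psi\in C^1$ gives
\[ -\lapg\phi=(z+\gradg a\cdot\gradg\phi)/a. \]
The right-hand side lies in $L^{4/3}$, so $\phi\in H^{2,4/3}\subset H^{1,4}$, and hence it lies in $L^2$.
By \eqref{interp}, $\|\gradg\phi\|_4^2\le CX(\|z\|+\|\gradg u_1\|_4\|\gradg\phi\|_4)$.
Also $\|z\|^2=A_t(\phi,z)$.
Using Young's inequality and \eqref{interp} we deduce
\begin{align}
\|z\|^2\le CXY,\qquad\|\gradg\phi\|_4^4\le CX^3Y,\qquad\|z\|_4^4\le CXY^3. \label{XY}
\end{align}
In particular $\phi\in L^4_{H^{1,4}}$.

Extend $z$, $\q$, $\phi$ by zero to $t<0$, and $a$, $g$ by their initial values.
Then $Z\in H^1_{H^{-1}}$ with $Z'(\psi)=(\q,\gradg\psi)$.
The coefficient $aJg^{-1}$ of $A$ on $\Gamma_0$ lies in $H^1_{L^2}$, and its time derivative is bounded pointwise by $C(1+|\matdev u_1|)$.
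By the symmetry of $A$,
\[ N(t)-N(s)=(Z_t-Z_s)\big(\phi(t)+\phi(s)\big)-(A_t-A_s)\big(\phi(t),\phi(s)\big). \]
Put $s=t-\tau$, divide by $\tau$, and let $\tau\downarrow0$.
The difference quotients of $Z$ and of $aJg^{-1}$ converge in $L^2_{H^{-1}}$ and $L^2_{L^2}$ respectively, and $\phi(\cdot-\tau)\to\phi$ in $L^4_{H^{1,4}}$.
So the right-hand side converges in $L^1(-1,T)$.
Therefore $N$ has an absolutely continuous representative, which vanishes at $0$, and
\[ N'\le2(\q,\gradg\phi)+C(1+\|\matdev u_1\|)\|\gradg\phi\|_4^2. \]

By the definition of $\phi$ and hypothesis (c),
\[ (a\gradg(w_1-w_2),\gradg\phi)=(w_1-w_2,z)\ge\|\gradg z\|^2-\lambda\|z\|^2. \]
The other term of \eqref{diffflux} contributes at most $C\|\gradg w_2\|\|z\|_4\|\gradg\phi\|_4$.
By \eqref{XY} and $X\le CY$, each of $\|z\|^2$, $\|\gradg\phi\|_4^2$ and $\|z\|_4\|\gradg\phi\|_4$ is at most $CXY$.
With $\rho:=1+\|\matdev u_1\|+\|\gradg w_2\|\in L^2(0,T)$ we arrive at
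\[ N'+2\|\gradg z\|^2\le C\rho XY\le\|\gradg z\|^2+C(\rho^2+k^2)N. \]
Gr\"onwall's inequality gives $N=0$, and hence $z=0$.
\end{proof}

\end{document}
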